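\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix,curve]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Real graph $C^*$-algebras]{Loop Reversal and Isomorphism Theorems for Real Graph $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The closure of the Leavitt path algebra $L_\R(E)$ in the graph $C^*$-algebra $C^*(E)$ is a real form $C^*_\R(E)$ of $C^*(E)$. We prove that, for graphs with finitely many vertices, this real form does not depend on the graph used to present the algebra: two real graph $C^*$-algebras are isomorphic, or stably isomorphic, exactly when their complexifications are. This classifies all unital real graph $C^*$-algebras, with no restriction on their ideals. The main tool is an explicit isomorphism, with real coefficients, that reverses a loop. It yields invariance under the Cuntz splice and the Pulelehua move, over both $\R$ and $\C$, without any use of classification theory.
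\end{abstract}

\maketitle

\section{Introduction}

The relations that Cuntz and Krieger attached to a matrix in 1980 \cite{CK} have integer coefficients, and so do their later generalizations to directed graphs. A graph $E$ therefore determines several algebras at once. There is the graph $C^*$-algebra $C^*(E)$, and for each field $K$ there is the Leavitt path algebra $L_K(E)$ of \cite{AbrPino, AMP}. Tomforde used his Graded Uniqueness Theorem to show that $L_\C(E)$ is a dense $*$-subalgebra of $C^*(E)$ \cite[Theorem~7.3]{Tom}, and drew attention to the unexplained way in which the same properties of $E$ govern all of these algebras. The closure of $L_\R(E)$ in $C^*(E)$ is a further member of the family. It is the real graph $C^*$-algebra $C^*_\R(E)$ studied by Boersema \cite{Boe}.

The ideal structure of these algebras can be read from the graph, but it is much harder to decide when two graphs give the same algebra. For simple Cuntz-Krieger algebras, Franks's theorem on flow equivalence \cite{Fra} reduced the problem to a single operation on graphs, the Cuntz splice \cite{Cun}. R{\o}rdam then proved by an approximate intertwining argument that $\mathcal{O}_2$ is isomorphic to its Cuntz splice \cite{Ror}. After work of Restorff \cite{Res}, S{\o}rensen \cite{Sor}, and others, all unital graph $C^*$-algebras were classified by Eilers, Restorff, Ruiz, and S{\o}rensen \cite{ERRS}. They showed that stable isomorphism is generated by six moves on graphs.

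Four of the six moves are implemented by formulas with integer coefficients, and so they work for every choice of scalars. The other two are the Cuntz splice and the Pulelehua move. The proofs in \cite{ERRS-splice, ERRS} that these preserve the stable isomorphism class rest on classification theorems for complex $C^*$-algebras. They provide no formula for the isomorphism, and no reason for it to respect the real forms. This is a genuine concern, because a complex $C^*$-algebra can have many real forms. The algebra $M_2(\C)$ already has two, and there are examples among the algebras of higher-rank graphs with involution \cite[Remark~4.3]{BV}.

Boersema showed that the $K$-theory of a real graph $C^*$-algebra can be recovered from that of its complexification \cite{Boe}. For purely infinite simple algebras this can be combined with the real Kirchberg-Phillips theorem of Boersema, Ruiz, and Stacey \cite{BRS}. A general unital graph algebra, however, may have finite-dimensional, purely infinite, and commutative subquotients at the same time, and it may have uncountably many ideals. We know of no earlier classification of real $C^*$-algebras that applies to this class. The purpose of this paper is to provide one.

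\begin{theorem*}
Let $E$ and $F$ be graphs with finitely many vertices.
\begin{enumerate}
\item $C^*_\R(E)$ and $C^*_\R(F)$ are stably isomorphic if and only if $C^*(E)$ and $C^*(F)$ are stably isomorphic.
\item For every isomorphism $\Phi : C^*(E) \to C^*(F)$ there is an isomorphism $\Psi : C^*(E) \to C^*(F)$ that maps $C^*_\R(E)$ onto $C^*_\R(F)$ and agrees with $\Phi$ on Murray-von Neumann classes of projections.
\end{enumerate}
\end{theorem*}

Sinks, sources, infinite emitters, and cycles without exits are all allowed. Thus a unital graph $C^*$-algebra has a distinguished real form, which up to isomorphism is the same for all graphs that present it.

We collect definitions in \S\ref{def-sec}. In \S\ref{basic-sec} we view the Cuntz-Krieger relation at a vertex as an equivalence of projections that has been freely adjoined to a smaller algebra. This is a $C^*$-algebraic version of a construction of Bergman \cite{Bergman}, which was applied to Leavitt path algebras in \cite{AMP}.

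In \S\ref{loop-sec} we prove the Loop Reversal Theorem. Roughly, it says that the projection $q$ through which paths leave a loop may be replaced by any projection that is an additive inverse of $q$. The isomorphism sends the loop to a compact perturbation of its own adjoint. The only analysis needed is that the unilateral shift $S$ is equivalent to $S \oplus S \oplus S^*$ modulo compact operators. Over $\C$ this is a case of the Brown-Douglas-Fillmore theorem \cite{BDF}. We prove it over $\R$ by Berg's technique of gradual interchange \cite{Berg}.

In \S\ref{moves-sec} we show that the Cuntz splice and the Pulelehua move both come from loop reversal. The proofs are constructive, apply to arbitrary graphs, and use no $K$-theory. As a special case we obtain an explicit isomorphism between $\mathcal{O}_2$ and its Cuntz splice.

In \S\ref{iso-sec} we combine these results with the list of moves in \cite{ERRS} to prove part (1) of the theorem. We deduce part (2) by enlarging the graphs so that every stable isomorphism is forced to have a prescribed effect on the original projections. Finally, in \S\ref{conseq-sec} we state the resulting classification and prove the real version of the conjectures of Abrams and Tomforde \cite{AT} for unital algebras.

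Two limitations should be noted. The hypothesis of finitely many vertices is inherited from \cite{ERRS}, and we do not remove it. Also, our isomorphisms involve infinite series, so they do not decide whether the Cuntz splice preserves the Morita equivalence class of a Leavitt path algebra (see \cite{ALPS}).

\medskip

\noindent \textbf{Notation and Conventions:} Graphs have countably many vertices and edges, and $\N = \{0,1,2,\ldots\}$. The symbol $\F$ denotes $\R$ or $\C$. Homomorphisms of $C^*$-algebras over $\F$ are $\F$-linear and $*$-preserving. We write $H$ for the real Hilbert space $\ell^2(\N)$, with basis $\delta_0, \delta_1, \ldots$, and $\B$ and $\K$ for the bounded and the compact operators on $H$. The unilateral shift is $S\delta_i = \delta_{i+1}$, and $\odot$ is the algebraic tensor product over $\R$. Two $C^*$-algebras $A$ and $B$ over $\F$ are stably isomorphic if $A \otimes \K \cong B \otimes \K$.

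\section{The definition of the real graph $C^*$-algebra} \label{def-sec}

A \emph{real $C^*$-algebra} is a real Banach $*$-algebra that is isometrically $*$-isomorphic to a closed $*$-algebra of operators on a real Hilbert space. Its complexification is a complex $C^*$-algebra.

Let $E = (E^0, E^1, r, s)$ be a graph. A vertex $v$ is a \emph{sink} if $s^{-1}(v)$ is empty, an \emph{infinite emitter} if $s^{-1}(v)$ is infinite, and \emph{regular} otherwise. A \emph{loop} is an edge $e$ with $r(e) = s(e)$. A \emph{return path} at $v$ is a path $e_1 \ldots e_n$ from $v$ to $v$, with $n \geq 1$, such that $r(e_i) \neq v$ for $i < n$.

\begin{definition}
The algebra $C^*_\F(E)$ is the universal $C^*$-algebra over $\F$ generated by mutually orthogonal projections $\{v : v \in E^0\}$ and elements $\{e : e \in E^1\}$ such that
\begin{enumerate}
\item $s(e)e = e$ and $e^*f = \delta_{e,f}\, r(e)$ for all $e,f \in E^1$;
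\item $v = \sum_{s(e) = v} ee^*$ for every regular vertex $v$.
\end{enumerate}
We write $C^*(E)$ for $C^*_\C(E)$.
\end{definition}

\begin{remark} \label{real-form-rem}
The complexification of $C^*_\R(E)$ has the universal property of $C^*(E)$. Hence $C^*(E) = C^*_\R(E) \oplus i\, C^*_\R(E)$, and by \cite[Theorem~7.3]{Tom} we may regard $C^*_\R(E)$ as the closure of $L_\R(E)$ in $C^*(E)$. It is the set of fixed points of the conjugate-linear automorphism of $C^*(E)$ that fixes the generators. Isomorphisms $C^*_\R(E) \to C^*_\R(F)$ therefore correspond to isomorphisms $C^*(E) \to C^*(F)$ that send the generators into $C^*_\R(F)$.
\end{remark}

Let $A$ be a $C^*$-algebra over $\F$. A \emph{projection over $A$} is a projection in some $M_n(A)$. We write $p \sim q$ if there is a rectangular matrix $c$ over $A$ with $c^*c = p$ and $cc^* = q$. The equivalence classes form a commutative monoid $V(A)$ under block sum $\oplus$, and we write $nq$ for the block sum of $n$ copies of $q$. In a commutative monoid, $a \leq b$ means that $a + c = b$ for some $c$.

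\begin{definition}
The \emph{graph monoid} $M_E$ has a generator $v$ for each vertex $v$, and a generator $v_X$ for each infinite emitter $v$ and finite set $X \subseteq s^{-1}(v)$, where $v_\emptyset := v$. The relations are
$$v = \sum_{s(e)=v} r(e) \quad (v \text{ regular}), \qquad v_X = v_{X \cup \{e\}} + r(e) \quad (e \in s^{-1}(v) \setminus X).$$
We let $\sigma_E : M_E \to V(C^*_\R(E))$ be the homomorphism that sends $v$ to the class of $v$, and $v_X$ to the class of $v - \sum_{e \in X} ee^*$.
\end{definition}

We need the following result. For row-finite graphs it is \cite[Theorems~6.3 and 7.1]{AMP}. The general case follows by desingularization \cite{DT}; see also \cite{HLMRT}.

\begin{theorem} \label{monoid-thm}
The composition of $\sigma_E$ with the natural map $V(C^*_\R(E)) \to V(C^*(E))$ is an isomorphism. Moreover, $M_E$ is separative: if $a + c = b + c$, and if $c \leq na$ and $c \leq nb$ for some $n$, then $a = b$.
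\end{theorem}

From now on we identify $V(C^*(E))$ with $M_E$. Thus $\sigma_E$ is a right inverse for the map induced by complexification.

\section{Basic results on adjoining equivalences} \label{basic-sec}

\begin{definition}
Let $D$ be a $C^*$-algebra over $\F$, and let $t \in D$ and $x \in M_n(D)$ be projections. We write $D\langle t \sim x \rangle$ for the universal $C^*$-algebra over $\F$ generated by a homomorphic image of $D$ and the entries of a row $b = (b_1, \ldots, b_n)$ with
$$bb^* = t \qquad \text{and} \qquad b^*b = x.$$
We suppress the canonical map $D \to D\langle t \sim x \rangle$ from the notation. A homomorphism between two such algebras \emph{fixes $D$} if it intertwines the canonical maps.
\end{definition}

The row $b$ is a partial isometry, so $b = tbx$. Several equivalences may be adjoined, all at once or in any order, with the same result. If $w$ is a regular vertex of $E$, and $E'$ is obtained from $E$ by deleting the edges that $w$ emits, then a comparison of the relations gives
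\begin{equation} \label{vertex-eq}
C^*_\F(E) = C^*_\F(E') \Big\langle w \sim \bigoplus_{s(e) = w} r(e) \Big\rangle.
\end{equation}

\begin{lemma} \label{subst-lem}
If $x \sim y$ over $D$, then there is an isomorphism $D\langle t \sim x \rangle \to D\langle t \sim y \rangle$ that fixes $D$.
\end{lemma}

\begin{proof}
Let $b_x$ and $b_y$ be the adjoined rows, and choose $c$ with $c^*c = x$ and $cc^* = y$. The assignments $b_x \mapsto b_y c$ and $b_y \mapsto b_x c^*$ respect the relations and are mutually inverse.
\end{proof}

Consequently, when several equivalences have been adjoined, we may rewrite the right-hand side of any one of them using \emph{the others}.

\begin{lemma} \label{corner-lem}
Let $x$ be a projection over $D$, let $D \oplus \F t$ be the direct sum of $D$ and a copy of $\F$ with unit $t$, and let $A := (D \oplus \F t)\langle t \sim x \rangle$. Then the canonical map is an isomorphism of $D$ onto the full corner $(1-t)A(1-t)$.
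\end{lemma}

\begin{proof}
Say $x \in M_n(D)$. Send $d \in D$ to $d \oplus 0_n$, send $t$ to $0 \oplus x$, and send $b_i$ to the matrix whose first column is $(0, x_{1i}, \ldots, x_{ni})^T$ and whose other columns vanish. This defines a homomorphism $A \to M_{1+n}(D)$, so $D \to A$ is injective. In $A$ we have $Db_i = 0$, $b_i^*b_j = x_{ij}$, $b = bx$, and $t = bxb^*$. Hence $D$ and the sets $b_iD$, $Db_j^*$, and $b_iDb_j^*$ span a dense $*$-subalgebra of $A$. Compression by $1-t$ fixes $D$ and annihilates the other sets, so the corner equals $D$. The same spanning sets show that it is full.
\end{proof}

\section{The Loop Reversal Theorem} \label{loop-sec}

The operator $S \oplus S \oplus S^*$ moves basis vectors along two outgoing strands and one incoming strand. We join these into a single strand by permuting them cyclically, more and more slowly. A cyclic permutation of three coordinates is a rotation, so this can be done over $\R$.

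\begin{lemma} \label{shift-lem}
There is an orthogonal operator $W : H \to H \oplus H \oplus H$ such that $WSW^* - (S \oplus S \oplus S^*)$ is compact.
\end{lemma}

\begin{proof}
Let $H'$ be the Hilbert space direct sum of copies of $\R^3$ indexed by the pairs of integers $(k,j)$ with $0 \leq j < k$. Write $[k,j]\xi$ for the vector $\xi \in \R^3$ placed in the summand $(k,j)$, and let $\varepsilon_1, \varepsilon_2, \varepsilon_3$ be the standard basis of $\R^3$. Define an operator $R$ on $H'$ by
\begin{align*}
R\,[k,j]\xi &= [k,j+1]\xi && \text{for } j < k-1,\\
R\,[k,k-1]\varepsilon_i &= [k+1,0]\varepsilon_i && \text{for } i = 1,2,\\
R\,[k,k-1]\varepsilon_3 &= [k-1,0]\varepsilon_3 && \text{for } k > 1,
\end{align*}
and $R\,[1,0]\varepsilon_3 = 0$. For $i = 1,2$, the operator $R$ is the forward shift on the vectors $[k,j]\varepsilon_i$ in lexicographic order. It is the backward shift on the vectors $[k,j]\varepsilon_3$, ordered by increasing $k$ and then by decreasing $j$. So we may identify $(H', R)$ with $(H \oplus H \oplus H, S \oplus S \oplus S^*)$.

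Let $(\rho_\tau)_{\tau \in \R}$ be a one-parameter group of rotations about the axis through $(1,1,1)$ such that
$$\rho_1 \varepsilon_1 = \varepsilon_3, \qquad \rho_1\varepsilon_3 = \varepsilon_2, \qquad \rho_1\varepsilon_2 = \varepsilon_1.$$
Put $Q\,[k,j]\xi := [k,j]\rho_{1/k}\xi$. Since $\rho_{1/k} \to 1$, the operator $Q - 1$ is compact. The vectors $[k,j]\rho_{j/k}\varepsilon_i$ form an orthonormal basis of $H'$. For fixed $k$ and $i$, let $\Lambda(k,i)$ be the list of these vectors for $j = 0, \ldots, k-1$. Then $RQ$ sends each vector of $\Lambda(k,i)$ to the next one, and it sends the last one to $R\,[k,k-1]\rho_1\varepsilon_i$. For $i = 1, 2, 3$ respectively, this is the first vector of $\Lambda(k-1,3)$, $\Lambda(k+1,1)$, $\Lambda(k+1,2)$. The one exception is $(k,i) = (1,1)$, where it is zero. Now enumerate the whole basis as
$$\Lambda(1,1),\ \Lambda(1,2);\quad \Lambda(2,1),\ \Lambda(1,3),\ \Lambda(2,2);\quad \Lambda(3,1),\ \Lambda(2,3),\ \Lambda(3,2);\quad \ldots$$
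and let $W$ send $\delta_0, \delta_1, \ldots$ to the vectors in this order. Then $RQ$ agrees with $WSW^*$ on every basis vector except the first. Hence $WSW^* - R = (WSW^* - RQ) + R(Q-1)$ is compact.
\end{proof}

\begin{definition}
Two projections $q$ and $q'$ over $D$ are \emph{mutually inverse} if
$$q \oplus q \oplus q' \sim q \qquad \text{and} \qquad q' \oplus q' \oplus q \sim q'.$$
\end{definition}

For a projection $q \in M_m(D)$ we write $S_q := S \otimes q \in \B \odot qM_m(D)q$.

\begin{lemma} \label{inverse-lem}
Let $q \in M_m(D)$ and $q' \in M_{m'}(D)$ be mutually inverse. Then there exists $U \in \B \odot qM_{m,m'}(D)q'$ such that
$$U^*U = 1 \otimes q', \qquad UU^* = 1 \otimes q, \qquad US_{q'}U^* - S_q^* \in \K \odot qM_m(D)q.$$
\end{lemma}

\begin{proof}
Consider all pairs $(p,T)$ in which $p$ is a projection in some $M_n(D)$ and $T \in \B \odot pM_n(D)p$. Write $(p,T) \approx (p',T')$ if there is $U \in \B \odot pM_{n,n'}(D)p'$ with $U^*U = 1 \otimes p'$, $UU^* = 1 \otimes p$, and $UT'U^* - T \in \K \odot pM_n(D)p$. Since $\K$ is an ideal of $\B$, this is an equivalence relation. It is compatible with taking adjoints, and the classes form a commutative monoid under block sum.

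Let $x$, $\bar{x}$, and $x'$ be the classes of $(q,S_q)$, $(q, S_q^*)$, and $(q',S_{q'})$. Tensoring the operator $W$ of Lemma~\ref{shift-lem} with $q$, and then taking adjoints, gives
$$x = 2x + \bar{x} \qquad \text{and} \qquad \bar{x} = 2\bar{x} + x.$$
If $c^*c = p'$ and $cc^* = p$, then $1 \otimes c$ conjugates $S_{p'}$ to $S_p$. So the hypothesis gives
$$x = 2x + x' \qquad \text{and} \qquad x' = 2x' + x.$$
Therefore
$$\bar{x} = 2\bar{x} + x = 2\bar{x} + 2x + x' = \bar{x} + x + x' = \bar{x} + 2x + 2x' = x + 2x' = x',$$
which is the assertion.
\end{proof}

\begin{theorem}[Loop Reversal Theorem] \label{loop-thm}
Let $D$ be a $C^*$-algebra over $\F$, let $t \in D$ be a projection, and let $q$ and $q'$ be mutually inverse projections over $D$. Then there is an isomorphism
$$\phi : D\langle t \sim t \oplus q' \rangle \to D\langle t \sim t \oplus q \rangle$$
that fixes $D$.
\end{theorem}

\begin{proof}
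Let $q \in M_m(D)$. The algebra $A := D\langle t \sim t \oplus q \rangle$ is obtained by adjoining to $D$ an element $\ell$ and a row $b$ of length $m$, subject to
\begin{equation} \label{loop-rel}
\ell^*\ell = t, \qquad \ell^*b = 0, \qquad b^*b = q, \qquad \ell\ell^* + bb^* = t.
\end{equation}
We use primes for the corresponding objects in $A' := D\langle t \sim t \oplus q' \rangle$.

With $\ell^0 := t$, the relations give $(\ell^i b)^*(\ell^j b) = \delta_{i,j}\, q$. For $\xi \in H$ and $d \in qM_{m,n}(D)$, where $n$ is arbitrary, we may therefore define a row over $A$ by the norm convergent series
$$\eta(\xi \otimes d) := \sum_{i=0}^\infty \xi_i\, \ell^i b\, d.$$
For the same reason, $e_{ij} \otimes d \mapsto \ell^i b\, d\, b^* \ell^{*j}$ is a homomorphism on each of the $C^*$-algebras $M_N(\R) \otimes qM_m(D)q$. It is thus contractive, and it extends by continuity to a homomorphism
$$\theta : \K \odot qM_m(D)q \to A.$$
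Let $x,y \in H \odot qM_{m,n}(D)$, viewed as infinite columns, and let $a \in \K \odot qM_m(D)q$. Then
\begin{equation} \label{eta-eq}
\begin{gathered}
\eta(x)^*\eta(y) = x^*y, \qquad \eta(x)\eta(y)^* = \theta(xy^*), \qquad \theta(a)\eta(x) = \eta(ax),\\
\ell\,\eta(x) = \eta(S_q x), \qquad \ell^*\eta(x) = \eta(S_q^*x), \\
\ell\,\theta(a) = \theta(S_q a), \qquad \ell^*\theta(a) = \theta(S_q^*a).
\end{gathered}
\end{equation}
These identities follow from \eqref{loop-rel} for basis vectors and matrix units, and in general by linearity and continuity.

Take $U$ as in Lemma~\ref{inverse-lem}, and write
$$T := US_{q'}U^* = S_q^* + k, \qquad x_0 := U(\delta_0 \otimes q'),$$
where $k \in \K \odot qM_m(D)q$. Then
$$T^*T = 1 \otimes q, \qquad T^*x_0 = 0, \qquad x_0^*x_0 = q', \qquad TT^* + x_0x_0^* = 1 \otimes q.$$
We claim that
\begin{equation} \label{formula-eq}
\phi(\ell') := \ell^* + \theta(k), \qquad \phi(b') := \eta(x_0)
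\end{equation}
defines a homomorphism $\phi : A' \to A$ fixing $D$. Substituting $T = S_q^* + k$ in the first and last of the preceding four identities, we find
$$S_qk + k^*S_q^* + k^*k = e_{00} \otimes q, \qquad S_q^*k^* + kS_q + kk^* = -x_0x_0^*.$$
Using \eqref{eta-eq} and its adjoints, we obtain
\begin{align*}
\phi(\ell')^*\phi(\ell') &= \ell\ell^* + \theta(e_{00} \otimes q) = \ell\ell^* + bb^* = t,\\
\phi(\ell')^*\phi(b') &= \eta(T^*x_0) = 0,\\
\phi(b')^*\phi(b') &= x_0^*x_0 = q',\\
\phi(\ell')\phi(\ell')^* &= \ell^*\ell - \theta(x_0x_0^*) = t - \phi(b')\phi(b')^*.
\end{align*}
These are the defining relations of $A'$, so the claim holds.

By \eqref{eta-eq} we also have $\phi(\ell'^{\,i}b') = \eta(T^ix_0) = \eta(U(\delta_i \otimes q'))$. Since $U$ is a finite sum of elementary tensors, linearity and continuity give
\begin{equation} \label{intertwine-eq}
\phi(\eta'(x)) = \eta(Ux) \qquad \text{and} \qquad \phi(\theta'(a)) = \theta(UaU^*)
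\end{equation}
on the domains of $\eta'$ and $\theta'$.

Finally, $U^*S_qU = S_{q'}^* + k'$ with $k' := -U^*k^*U$. The same construction applied to $U^*$ therefore gives a homomorphism $\psi : A \to A'$ that fixes $D$ and satisfies $\psi(\ell) = \ell'^* + \theta'(k')$ and $\psi(b) = \eta'(U^*(\delta_0 \otimes q))$. By \eqref{intertwine-eq},
$$\phi(\psi(\ell)) = \ell + \theta(k^*) + \theta(Uk'U^*) = \ell \qquad \text{and} \qquad \phi(\psi(b)) = \eta(\delta_0 \otimes q) = b.$$
Thus $\phi \circ \psi$ is the identity, and by symmetry so is $\psi \circ \phi$.
\end{proof}

\begin{remark}
Nothing is assumed about $D$ in Theorem~\ref{loop-thm}; in particular, it need not be nuclear. The projections $q$ and $q'$ may involve $t$ itself. What matters is that they are mutually inverse over $D$, that is, before the equivalence at $t$ has been adjoined.
\end{remark}

\section{The Cuntz splice and the Pulelehua move} \label{moves-sec}

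In this section the graphs may have infinitely many vertices.

\begin{definition}[Move (C), {\cite[Definition~2.11]{ERRS-splice}}]
Let $v$ be a regular vertex of $E$ with at least two return paths. The \emph{Cuntz splice} $E_{v,-}$ is obtained from $E$ by adding two vertices $g$ and $t$ and the six edges shown here.
$$
\xymatrix{
v \ar@/^/[r] & g \ar@/^/[l] \ar@/^/[r] \ar@(ul,ur)[] & t \ar@/^/[l] \ar@(ur,dr)[]
}
$$
\end{definition}

\begin{theorem} \label{splice-thm}
There is an isomorphism of $C^*_\F(E)$ onto the full corner $(1-g-t)\,C^*_\F(E_{v,-})\,(1-g-t)$ that fixes every vertex of $E$ and every edge of $E$ not emitted by $v$.
\end{theorem}

\begin{proof}
Let $E'$ be obtained from $E$ by deleting the edges that $v$ emits. Put $D_0 := C^*_\F(E')$ and $\Sigma := \bigoplus_{s(e)=v} r(e)$. Choose distinct return paths $e_1\mu_1$ and $e_2\mu_2$ at $v$, where $e_i$ is an edge and $\mu_i$ is a path in $E'$, possibly of length zero. Let $c_i$ be the column indexed by $s^{-1}(v)$ that has $\mu_i$ in position $e_i$ and zeros elsewhere. Then $\Sigma c_i = c_i$ and $c_i^*c_i = v$. Also $c_1^*c_2 = 0$. This is clear if $e_1 \neq e_2$, and otherwise $\mu_1$ and $\mu_2$ are distinct paths ending at the sink $v$ of $E'$, so neither extends the other. Thus $h := \Sigma - c_1c_1^* - c_2c_2^*$ is a projection over $D_0$, and $\Sigma \sim 2v \oplus h$.

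Let $D := D_0 \oplus \F g \oplus \F t$. By \eqref{vertex-eq} and Lemma~\ref{subst-lem} we have $C^*_\F(E) \cong D_0\langle v \sim 2v \oplus h \rangle$, and $C^*_\F(E_{v,-})$ is isomorphic to the algebra obtained from $D$ by adjoining the three equivalences in row~1 of the following table.
$$
\begin{array}{c|l|l|l}
1 & v \sim 2v \oplus h \oplus g & g \sim g \oplus v \oplus t & t \sim t \oplus g\\
2 & v \sim 2v \oplus h \oplus g & g \sim g \oplus v \oplus t & t \sim t \oplus v \oplus h\\
3 & v \sim 2v \oplus h \oplus g & g \sim g \oplus v \oplus t & t \sim v \oplus 2h \oplus g\\
4 & v \sim 2v \oplus h \oplus g & g \sim g \oplus v \oplus h & t \sim v \oplus 2h \oplus g\\
5 & v \sim v \oplus g & g \sim g \oplus v \oplus h & t \sim v \oplus 2h \oplus g\\
6 & v \sim v \oplus g & g \sim v \oplus h & t \sim v \oplus 2h \oplus g\\
7 & v \sim 2v \oplus h & g \sim v \oplus h & t \sim v \oplus 2h \oplus g
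\end{array}
$$
We claim that all seven rows give isomorphic algebras, by isomorphisms that fix $D$. Consecutive rows differ in one entry, and in each step we compute over the algebra obtained from $D$ by adjoining the other two.

To pass from row~1 to row~2, put $g' := v \oplus h$. The first equivalence says that $v \oplus g \oplus g' \sim v$. Now $v$ is a summand of $g'$, and by the second equivalence it is also equivalent to a summand of $g$. Hence $g' \oplus g \oplus g' \sim g'$ and $g \oplus g \oplus g' \sim g$. So $g$ and $g'$ are mutually inverse, and Theorem~\ref{loop-thm} applies.

The remaining five steps follow, in order, from Lemma~\ref{subst-lem} and these computations:
\begin{gather*}
t \oplus v \oplus h \sim t \oplus 2v \oplus 2h \oplus g \sim v \oplus 2h \oplus g,\\
g \oplus v \oplus t \sim 2g \oplus 2v \oplus 2h \sim g \oplus v \oplus h,\\
2v \oplus h \oplus g \sim v \oplus g, \qquad g \oplus v \oplus h \sim v \oplus h, \qquad v \oplus g \sim 2v \oplus h.
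\end{gather*}

The algebra given by row~7 is obtained from $D_0\langle v \sim 2v \oplus h \rangle$ by applying the construction of Lemma~\ref{corner-lem} twice, first to add $g$ and then to add $t$. That lemma completes the proof.
\end{proof}

\begin{example}
Let $E$ have one vertex $v$ and two loops, so that $C^*_\F(E)$ is the Cuntz algebra $\mathcal{O}_2$ over $\F$. Here $h = 0$, and row~7 shows that the unit $v + g + t$ is equivalent to $v$. Hence $C^*_\F(E_{v,-}) \cong \mathcal{O}_2$. For $\F = \C$ this is R{\o}rdam's theorem \cite{Ror}. Our isomorphism consists of polynomial substitutions and one application of \eqref{formula-eq}.
\end{example}

\begin{definition}[Move (P), {\cite[\S2]{ERRS}}]
Let $u$ be a regular vertex of $E$ that has a loop and no other return path. Suppose that $Y := r(s^{-1}(u)) \setminus \{u\}$ is nonempty and consists of regular vertices with at least two return paths. Let $E_{Y,-}$ be obtained by performing the Cuntz splice at each $w \in Y$, with new vertices $g_w$ and $t_w$. The \emph{Pulelehua move} replaces $E$ by the graph $E_{u,P}$ obtained from $E_{Y,-}$ by adding two edges from $u$ to $t_w$ for each edge from $u$ to $w \in Y$.
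\end{definition}

\begin{theorem} \label{pulelehua-thm}
There is an isomorphism $C^*_\F(E_{u,P}) \to C^*_\F(E_{Y,-})$ that fixes every vertex and every edge not emitted by $u$.
\end{theorem}

\begin{proof}
Deleting the edges emitted by $u$ from either graph gives the same graph. Let $D$ be its $C^*$-algebra over $\F$, and let $n_w$ be the number of edges from $u$ to $w$. By \eqref{vertex-eq}, the two algebras are $D\langle u \sim u \oplus q' \rangle$ and $D\langle u \sim u \oplus q \rangle$, where
$$q' := \bigoplus_{w \in Y} n_w (w \oplus 2t_w) \qquad \text{and} \qquad q := \bigoplus_{w \in Y} n_w w.$$
Over $D$ we have $g_w \oplus (w \oplus t_w) \sim g_w$, and $g_w$ is equivalent to a summand of $w$. Hence $w \oplus (w \oplus t_w) \sim w$. Applying this twice gives
$$3w \oplus 2t_w \sim w \qquad \text{and} \qquad 3w \oplus 4t_w \sim w \oplus 2t_w.$$
So $w$ and $w \oplus 2t_w$ are mutually inverse. It follows that $q$ and $q'$ are mutually inverse, and Theorem~\ref{loop-thm} applies.
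\end{proof}

\section{The isomorphism theorems} \label{iso-sec}

From now on all graphs have finitely many vertices. The other four moves used in \cite{ERRS} are removal of a regular source (S), reduction (R), out-splitting (O), and in-splitting (I); see \cite[\S3]{Sor}.

\begin{theorem}[{\cite[Theorem~3.1]{ERRS}}] \label{ERRS-thm}
The algebras $C^*(E)$ and $C^*(F)$ are stably isomorphic if and only if $E$ can be transformed into a graph isomorphic to $F$ by finitely many of the moves \textup{(S), (R), (O), (I), (C), (P)} and their inverses.
\end{theorem}

Let $A$ and $B$ be unital $C^*$-algebras over $\F$. A \emph{Morita map} from $A$ to $B$ is an isomorphism $\phi : A \to pM_n(B)p$, where $p$ is a projection such that $1_B$ is equivalent to a summand of a multiple of $p$. It induces an isomorphism $V(\phi) : V(A) \to V(B)$. Morita maps can be composed after passing to matrices. There is also a Morita map from $B$ to $A$ that induces $V(\phi)^{-1}$: if $1_B \sim p'$ for a subprojection $p'$ of $Np$, apply $\phi^{-1}$ entrywise to $p'M_{Nn}(B)p' \cong B$.

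\begin{definition}
We write $E \simeq_\R F$ if there is a Morita map $\phi$ from $C^*_\R(E)$ to $C^*_\R(F)$ whose complexification $\phi_\C$ satisfies
\begin{equation} \label{compat-eq}
V(\phi) \circ \sigma_E = \sigma_F \circ V(\phi_\C).
\end{equation}
\end{definition}

This is an equivalence relation. By Theorem~\ref{monoid-thm}, equation \eqref{compat-eq} holds as soon as $V(\phi) \circ \sigma_E$ takes the generators of $M_E$ into the image of $\sigma_F$.

\begin{lemma} \label{moves-lem}
If $F$ is obtained from $E$ by one of the six moves, then $E \simeq_\R F$.
\end{lemma}

\begin{proof}
For the first four moves, the known isomorphisms of one complex graph algebra onto a full corner of the other \cite{BP, CG, Sor} are as follows. Here $w$ is the vertex at which the move is made.
\begin{itemize}
\item[(S)] The source $w$ is deleted, and each generator of $C^*(F)$ goes to the generator of $C^*(E)$ with the same name.
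\item[(R)] The vertex $w$, which emits a single edge $f$, is deleted. Each new edge $[ef]$ goes to $ef$, and the other generators of $C^*(F)$ are fixed.
\item[(O)] Each vertex and each edge of $E$ goes to the sum of its copies in $F$. This map is onto $C^*(F)$.
\item[(I)] Let $r^{-1}(w) = \mathcal{E}_1 \sqcup \cdots \sqcup \mathcal{E}_n$ be the partition. Each vertex $v$ of $E$ goes to its first copy $v^1$. An edge $e$ goes to $e^1$ if $r(e) \neq w$, and to $e^1\sum_{s(f)=w} f^j (f^1)^*$ if $e \in \mathcal{E}_j$.
\end{itemize}
These formulas have real coefficients, so the maps restrict to isomorphisms of the real forms. In each case the corner is cut out by a sum of vertices. Its fullness is an inequality in the graph monoid, and therefore also holds over $\R$. Moreover, each projection $v - \sum_{e \in X} ee^*$, with $X \subseteq s^{-1}(v)$ finite, is sent to an orthogonal sum of projections of the same form. Hence \eqref{compat-eq} holds.

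For (C), the isomorphism of Theorem~\ref{splice-thm} fixes all vertices of $E$ and all edges that leave infinite emitters, so it satisfies \eqref{compat-eq}. For (P), repeated use of (C) gives $E \simeq_\R E_{Y,-}$, and Theorem~\ref{pulelehua-thm} gives $E_{u,P} \simeq_\R E_{Y,-}$ in the same way.
\end{proof}

\begin{theorem}[Stable Isomorphism Theorem] \label{stable-thm}
For graphs $E$ and $F$ with finitely many vertices, the following are equivalent.
\begin{enumerate}
\item $C^*(E)$ and $C^*(F)$ are stably isomorphic.
\item $E \simeq_\R F$.
\item $C^*_\R(E)$ and $C^*_\R(F)$ are stably isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{ERRS-thm} and Lemma~\ref{moves-lem} show that (1) implies (2), and complexification shows that (3) implies (1). Suppose (2) holds. Put $B := C^*_\R(F)$, and write $C^*_\R(E) \cong pM_n(B)p$ as in the definition of a Morita map. Each of the Hilbert modules $P := pB^n$ and $B$ is an orthogonal summand of a finite multiple of the other. Their countable direct sums therefore satisfy $P^\infty \cong P^\infty \oplus B^\infty \cong B^\infty$. Passing to compact operators gives (3).
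\end{proof}

To obtain isomorphisms we must control the image of the unit. We do this, and more, by attaching vertices that make the graph monoid rigid. An \emph{atom} of a monoid is a nonzero element that is not the sum of two nonzero elements.

\begin{lemma} \label{rigid-lem}
There exist $x_1, \ldots, x_m \in M_E$ with the following property. Let $\widetilde{M}$ be obtained from $M_E$ by adjoining generators $y_i, z_i$ and relations
$$z_i = z_i + x_i + (i+1)y_i \qquad (1 \leq i \leq m).$$
Then $M_E$ embeds in $\widetilde{M}$, and every automorphism of $\widetilde{M}$ is the identity on $M_E$.
\end{lemma}

\begin{proof}
For an infinite emitter $v$, let $X(v)$ be the set of $e \in s^{-1}(v)$ for which there are only finitely many edges from $v$ to $r(e)$. This set is finite because $E^0$ is finite. Let $x_1, \ldots, x_m$ list all the vertices and all the elements $v_{X(v)}$. Every atom of $M_E$ is equal to a generator, and the relations show that no $v_X$ is an atom. So every atom of $M_E$ is among the $x_i$.

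Put $N := M_E \oplus \N y_1 \oplus \cdots \oplus \N y_m$ and $q_i := x_i + (i+1)y_i$. Let $a, a' \in N$. Then $a + \sum n_iz_i = a' + \sum n_i'z_i$ holds in $\widetilde{M}$ if and only if $n_i = n_i'$ for all $i$ and
\begin{equation} \label{cong-eq}
a + \sum k_iq_i = a' + \sum l_iq_i \quad \text{in } N
\end{equation}
for some $k_i, l_i \in \N$ that vanish whenever $n_i = 0$. Indeed, this condition defines a congruence that contains the new relations and is implied by them. In particular $N$ embeds in $\widetilde{M}$, and every summand of an element of $N$ lies in $N$. The atoms of $\widetilde{M}$ are the $y_i$ and the atoms of $M_E$.

Say that $w$ \emph{absorbs} $c$ if $w + c = w$. If so, then $c \in N$, and \eqref{cong-eq} shows that the coefficient of $y_i$ in $c$ is a multiple of $i+1$. It also shows that
\begin{equation} \label{absorb-eq}
\text{if $w$ absorbs $c$ and $y_i \leq c$, then $z_i \leq w$.}
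\end{equation}
For an atom $y$, let $\nu(y)$ be the largest $n$ such that $ny \leq c$ whenever $y \leq c$ and $c$ is absorbed by some element. Since $z_i$ absorbs $q_i$, we have $\nu(y_i) = i+1$. If $y$ is an atom of $M_E$, say $y = x_j$, then $y \leq q_j$ and $2y \not\leq q_j$, so $\nu(y) = 1$. Hence every automorphism $\alpha$ of $\widetilde{M}$ fixes each $y_i$.

Now $\alpha^{-1}(z_i)$ absorbs $\alpha^{-1}(q_i) \geq y_i$. By \eqref{absorb-eq} we get $z_i \leq \alpha^{-1}(z_i)$, that is, $\alpha(z_i) \leq z_i$. Since $\alpha(z_i)$ absorbs $\alpha(q_i)$, so does $z_i$. Thus $\alpha(x_i) \in N$, and
$$\alpha(x_i) + (i+1)y_i + kq_i = lq_i$$
for some $k,l \in \N$. No $y_j$ is a summand of $x_i$, so none is a summand of $\alpha(x_i)$, and hence $\alpha(x_i) \in M_E$. Comparing coefficients of $y_i$ gives $l = k+1$, and so
$$\alpha(x_i) + kx_i = x_i + kx_i \quad \text{in } M_E.$$
The same argument for $\alpha^{-1}$ shows that $\alpha^{-1}(x_i) \leq k'x_i$ for some $k'$, and therefore $x_i \leq k'\alpha(x_i)$. By separativity, $\alpha(x_i) = x_i$.

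It remains to show that $\alpha$ fixes each $v_X$. The element $v_X$ is the sum of $v_{X \cup X(v)}$ and some vertices, so we may assume that $X \supseteq X(v)$. Put $c := \sum_{e \in X \setminus X(v)} r(e)$. Then $\alpha$ fixes both $c$ and $v_X + c = v_{X(v)}$, so $\alpha(v_X) \in M_E$ and $\alpha(v_X) + c = v_X + c$. Each edge of $X \setminus X(v)$ has infinitely many parallel edges outside $X$. Hence $c \leq v_X$, and then also $c \leq \alpha(v_X)$. By separativity, $\alpha(v_X) = v_X$.
\end{proof}

\begin{theorem}[Isomorphism Theorem] \label{iso-thm}
Let $E$ and $F$ be graphs with finitely many vertices, and let $\Phi : C^*(E) \to C^*(F)$ be an isomorphism. Then there is an isomorphism $\psi : C^*_\R(E) \to C^*_\R(F)$ with $V(\psi_\C) = V(\Phi)$.
\end{theorem}

\begin{proof}
Choose $x_1, \ldots, x_m \in M_E$ as in Lemma~\ref{rigid-lem}, and let $x_i' := V(\Phi)(x_i) \in M_F$. We first arrange that all of these elements are sums of vertices. Suppose we out-split an infinite emitter $v$ using a nonempty finite set $X \subseteq s^{-1}(v)$ and its complement. Then $v_X$ becomes a vertex, and each $v_{X'}$ with $X' \subseteq X$ becomes a sum of vertices. Sums of vertices remain sums of vertices. Out-splitting gives isomorphisms of the real algebras, and the conclusion of Lemma~\ref{rigid-lem} depends only on the monoid and the elements $x_i$. So after finitely many out-splittings of $E$ and $F$, we may assume that each $x_i$ and $x_i'$ is given as a sum of vertices.

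Form a graph $\widetilde{E}$ by adding to $E$, for each $i$, a sink $y_i$ and a vertex $z_i$. Let $z_i$ emit one loop, $i+1$ edges to $y_i$, and one edge to each term of the sum $x_i$. Then $M_{\widetilde{E}}$ is the monoid $\widetilde{M}$ of Lemma~\ref{rigid-lem}. Form $\widetilde{F}$ from $F$ and the $x_i'$ in the same way. Regarding $x_i$ as a block sum of vertices, \eqref{vertex-eq} gives
$$C^*(\widetilde{E}) = \Big( C^*(E) \oplus \bigoplus_{i=1}^m (\C y_i \oplus \C z_i) \Big)\big\langle z_i \sim z_i \oplus x_i \oplus (i+1)y_i : 1 \leq i \leq m \big\rangle,$$
and similarly for $\widetilde{F}$. Since $\Phi(x_i) \sim x_i'$, Lemma~\ref{subst-lem} shows that $\Phi$ extends to an isomorphism $\widetilde{\Phi} : C^*(\widetilde{E}) \to C^*(\widetilde{F})$.

By Theorem~\ref{stable-thm} there is a Morita map $\phi$ from $C^*_\R(\widetilde{E})$ to $C^*_\R(\widetilde{F})$ that satisfies \eqref{compat-eq}. The map $V(\widetilde{\Phi})^{-1} \circ V(\phi_\C)$ is an automorphism of $\widetilde{M}$, so by Lemma~\ref{rigid-lem}
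\begin{equation} \label{agree-eq}
V(\phi_\C) = V(\Phi) \quad \text{on } M_E.
\end{equation}
Let $1_E$ and $1_F$ be the sums of the vertices of $E$ and $F$. By \eqref{compat-eq} and \eqref{agree-eq}, the projection $\phi(1_E)$ is equivalent to $1_F$ over the real algebra $C^*_\R(\widetilde{F})$. Choose a row $c$ over this algebra with $c^*c = \phi(1_E)$ and $cc^* = 1_F$. Then $\psi(a) := c\,\phi(a)\,c^*$ defines an isomorphism
$$\psi : 1_E\, C^*_\R(\widetilde{E})\, 1_E \to 1_F\, C^*_\R(\widetilde{F})\, 1_F.$$
Every path of $\widetilde{E}$ that starts in $E^0$ lies in $E$. Hence the canonical map $C^*(E) \to 1_E\, C^*(\widetilde{E})\, 1_E$ is surjective, and it is injective by the Gauge-Invariant Uniqueness Theorem \cite[Theorem~2.1]{BHRS}. It identifies the real forms, and the same holds for $F$. So $\psi$ is an isomorphism from $C^*_\R(E)$ onto $C^*_\R(F)$, and $V(\psi_\C) = V(\Phi)$ by \eqref{agree-eq}.
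\end{proof}

\section{Classification, and the Leavitt path algebra $L_\R(E)$} \label{conseq-sec}

It is shown in \cite{ERRS} that ordered reduced filtered $K$-theory classifies unital complex graph $C^*$-algebras up to stable isomorphism, that together with the class of the unit it classifies them up to isomorphism, and that both relations can be decided from the adjacency matrices. Theorems~\ref{stable-thm} and \ref{iso-thm} transfer these statements to the real algebras.

\begin{corollary}
Unital real graph $C^*$-algebras are classified up to stable isomorphism by the ordered reduced filtered $K$-theory of their complexifications. They are classified up to isomorphism by this invariant together with the class of the unit. Both relations are decidable.
\end{corollary}

In particular, no real $K$-theory is needed in the invariant. The Isomorphism Theorem can also be stated entirely in terms of complex algebras. Let $\tau_E$ be the \emph{transpose} of $C^*(E)$, that is, the linear $*$-anti-automorphism with $\tau_E(v) = v$ and $\tau_E(e) = e^*$. The map $a \mapsto \tau_E(a^*)$ is the conjugation of Remark~\ref{real-form-rem}, so we obtain the following.

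\begin{corollary}
If $C^*(E)$ is unital and isomorphic to $C^*(F)$, then there is an isomorphism $\Psi : C^*(E) \to C^*(F)$ with $\Psi \circ \tau_E = \tau_F \circ \Psi$.
\end{corollary}

We end by returning to the inclusion of the Leavitt path algebra in the graph $C^*$-algebra. Abrams and Tomforde conjectured that the ring $L_\C(E)$ determines $C^*(E)$ up to isomorphism, and that its Morita equivalence class determines $C^*(E)$ up to stable isomorphism \cite{AT}. For graphs with finitely many vertices both conjectures are proven in \cite{ERRS}. The real versions now follow.

\begin{corollary}
Let $E$ and $F$ be graphs with finitely many vertices, and let $\F$ be $\R$ or $\C$. If the rings $L_\F(E)$ and $L_\F(F)$ are isomorphic, then $C^*_\R(E) \cong C^*_\R(F)$. If these rings are Morita equivalent, then $C^*_\R(E)$ and $C^*_\R(F)$ are stably isomorphic.
\end{corollary}

\begin{proof}
We have $L_\R(E) \otimes_\Z \Z[i] \cong L_\C(E)$, and tensoring with $\Z[i]$ preserves isomorphism and Morita equivalence of unital rings. So we may assume that $\F = \C$. By the result of \cite{ERRS} just quoted, $C^*(E)$ and $C^*(F)$ are isomorphic in the first case and stably isomorphic in the second. Now apply Theorem~\ref{iso-thm} or Theorem~\ref{stable-thm}.
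\end{proof}

\begin{thebibliography}{99}

\bibitem{AbrPino} G.~Abrams and G.~Aranda Pino, \emph{The Leavitt path algebra of a graph}, J. Algebra \textbf{293} (2005), 319--334.

\bibitem{ALPS} G.~Abrams, A.~Louly, E.~Pardo, and C.~Smith, \emph{Flow invariants in the classification of Leavitt path algebras}, J. Algebra \textbf{333} (2011), 202--231.

\bibitem{AT} G.~Abrams and M.~Tomforde, \emph{Isomorphism and Morita equivalence of graph algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3733--3767.

\bibitem{AMP} P.~Ara, M.~A.~Moreno, and E.~Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10} (2007), 157--178.

\bibitem{BHRS} T.~Bates, J.~H.~Hong, I.~Raeburn, and W.~Szyma\'nski, \emph{The ideal structure of the $C^*$-algebras of infinite graphs}, Illinois J. Math. \textbf{46} (2002), 1159--1176.

\bibitem{BP} T.~Bates and D.~Pask, \emph{Flow equivalence of graph algebras}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 367--382.

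\bibitem{Berg} I.~D.~Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1974), 377--383.

\bibitem{Bergman} G.~M.~Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. \textbf{200} (1974), 33--88.

\bibitem{Boe} J.~L.~Boersema, \emph{The $K$-theory of real graph $C^*$-algebras}, Rocky Mountain J. Math. \textbf{44} (2014), 397--417.

\bibitem{BRS} J.~L.~Boersema, E.~Ruiz, and P.~J.~Stacey, \emph{The classification of real purely infinite simple $C^*$-algebras}, Doc. Math. \textbf{16} (2011), 619--655.

\bibitem{BV} J.~L.~Boersema and A.~Vdovina, \emph{Real and complex $K$-theory for higher rank graph algebras arising from cube complexes}, arXiv:2407.00298.

\bibitem{BDF} L.~G.~Brown, R.~G.~Douglas, and P.~A.~Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 58--128.

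\bibitem{CG} T.~Crisp and D.~Gow, \emph{Contractible subgraphs and Morita equivalence of graph $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2003--2013.

\bibitem{Cun} J.~Cuntz, \emph{The classification problem for the $C^*$-algebras $\mathcal{O}_A$}, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. \textbf{123}, 1986, 145--151.

\bibitem{CK} J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{DT} D.~Drinen and M.~Tomforde, \emph{The $C^*$-algebras of arbitrary graphs}, Rocky Mountain J. Math. \textbf{35} (2005), 105--135.

\bibitem{ERRS-splice} S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W.~S{\o}rensen, \emph{Invariance of the Cuntz splice}, Math. Ann. \textbf{369} (2017), 1061--1080.

\bibitem{ERRS} S.~Eilers, G.~Restorff, E.~Ruiz, and A.~P.~W.~S{\o}rensen, \emph{The complete classification of unital graph $C^*$-algebras: geometric and strong}, Duke Math. J. \textbf{170} (2021), 2421--2517.

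\bibitem{Fra} J.~Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 53--66.

\bibitem{HLMRT} D.~Hay, M.~Loving, M.~Montgomery, E.~Ruiz, and K.~Todd, \emph{Non-stable $K$-theory for Leavitt path algebras}, Rocky Mountain J. Math. \textbf{44} (2014), 1817--1850.

\bibitem{Res} G.~Restorff, \emph{Classification of Cuntz-Krieger algebras up to stable isomorphism}, J. Reine Angew. Math. \textbf{598} (2006), 185--210.

\bibitem{Ror} M.~R{\o}rdam, \emph{Classification of Cuntz-Krieger algebras}, $K$-Theory \textbf{9} (1995), 31--58.

\bibitem{Sor} A.~P.~W.~S{\o}rensen, \emph{Geometric classification of simple graph algebras}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 1199--1220.

\bibitem{Tom} M.~Tomforde, \emph{Uniqueness theorems and ideal structure for Leavitt path algebras}, J. Algebra \textbf{318} (2007), 270--299.

\end{thebibliography}

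\end{document}
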